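\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shJ}{\mathscr{J}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bL}{\mathbf{L}}
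\newcommand{\bC}{\mathbf{C}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\shHom}{\mathcal{H}\mathit{om}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}\ }

\begin{document}

\title[The order of torsion points on cohomology support loci]
{The order of torsion points on cohomology support loci:
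from characteristic cycles to a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell proved that, for a complex of mixed Hodge modules with $\ZZ$-structure on an
abelian variety, every component of every cohomology support locus passes through a
torsion point. We bound the order of that point in terms of curve classes attached to
characteristic cycles. The bound is attained for every order. It follows from a sharp
inequality for the sum of the classes of all components; on a simple abelian variety,
the case of equality singles out curves in their Jacobians, up to isogeny. As a
consequence, we obtain an effective form of Simpson's theorem on Green--Lazarsfeld sets.
\end{abstract}

\maketitle

\section{Overview of the paper}

\subsection{Introduction}

Let $A$ be a complex abelian variety of dimension $g \geq 1$, and let
$\Char(A) = \Hom(\pi_1(A), \CC^*)$. For a complex of mixed Hodge modules
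$M \in \Db \MHM(A)$, and for $k \in \ZZ$ and $m \geq 1$, consider the
\emph{cohomology support locus}
\[
 S_m^k(A,M) = \bigl\{ \rho \in \Char(A) \bigm|
   \dim H^k(A, \rat M \otimes_{\QQ} \CC_\rho) \geq m \bigr\}.
\]
A \emph{linear subvariety} of $\Char(A)$ is a translate of $\Char(B)$, for a quotient
$A \to B$ with connected fibers; it is \emph{arithmetic} if it contains a torsion
point. A \emph{$\ZZ$-structure} on $M$ is a constructible complex of $\ZZ$-modules
$E$ with $\QQ \otimes_\ZZ E \simeq \rat M$. Our starting point is the main theorem of
\cite{Schnell-torsion}.

\begin{theorem}[Schnell] \label{thm:Schnell}
If $M$ admits a $\ZZ$-structure, then each $S_m^k(A,M)$ is a finite union of
arithmetic subvarieties, and is stable under $\Gal(\CC/\QQ)$.
\end{theorem}

This contains the theorem of Simpson \cite{Simpson}, conjectured by Beauville and
Catanese, that the subtori found by Green and Lazarsfeld \cite{GL} are translated by
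points of finite order. There are now versions for compact complex tori, by Wang
\cite{Wang} and by Pareschi, Popa and Schnell \cite{PPS}, and for complexes of
geometric origin on any smooth variety, by Budur and Wang \cite{BW}. Without a
$\ZZ$-structure, the translates are still unitary \cite{Yun}.

These theorems do not say how large the order of the torsion points can be. In this
paper we answer that question, under the same hypotheses as in
Theorem~\ref{thm:Schnell}.

\subsection{The polar class}

We identify $\Ah = \Pic^0(A)$ with the group of unitary characters, by
$y \mapsto L_y = \CC_y \otimes \shO_A$. A \emph{coset} will mean a translate of an
abelian subvariety. If a linear subvariety $Z$ meets $\Ah$, then $Z \cap \Ah$ is a
coset of half the codimension, and is Zariski-dense in $Z$.

Let $P$ be a perverse sheaf on $A$. Its characteristic cycle lies in
$T^*A = A \times \CC^g$. Take the closure in $A \times \PP^g$, intersect with
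$A \times \ell$ for a general line $\ell$, and project to $A$. The result is an
effective one-cycle, whose class we denote by $\gamma(P) \in H_2(A,\ZZ)$. This is the
Chern--Mather class of dimension one; see Kr\"amer \cite{Kraemer}.

A one-cycle on $A$ determines a divisor class on $\Ah$: to a smooth curve $C \to A$,
one associates the pullback of the theta class under $\Ah \to \Pic^0(C)$.

\begin{definition}
The \emph{polar class} of $P$ is the nef class in $\NS(\Ah)$ determined by
$\gamma(P)$. Up to sign, it is the alternating form
$(\alpha,\beta) \mapsto \int_{\gamma(P)} \alpha \cup \beta$ on
$H^1(A,\ZZ) = H_1(\Ah,\ZZ)$.
\end{definition}

For a nef class $\lambda$ on a coset $Y$, let $h^0(Y,\lambda) = h^0(Y,\shO_Y(D))$,
where $D \geq 0$ is any divisor of class $\lambda$. If the alternating form of
$\lambda$ has type $(d_1,\dots,d_r,0,\dots,0)$ with $d_i > 0$, this number is
$d_1 \cdots d_r$. For ample $\lambda$ it equals $\chi(Y,\lambda) = \int_Y e^\lambda$.
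For a disjoint union of cosets, we add up the contributions of the components.

\subsection{The order of the torsion points}

The \emph{constituents} of $M$ are the isomorphism classes of simple subquotients of
the perverse cohomology sheaves of $\CC \otimes_\QQ \rat M$. They form a finite set, on
which $\Gal(\CC/\QQ)$ acts. By \cite{Schnell-holo,PPS}, each constituent has the form
\begin{equation} \label{eq:structure}
 P \simeq \CC_{y} \otimes q^* \bar P \,[g - \dim B],
\end{equation}
where $y$ is unitary, $q \colon A \to B$ is a quotient with connected fibers, and
$\bar P$ is simple with $\chi(B,\bar P) > 0$. The set $Y_P$ of points $z \in \Ah$ with
$H^*(A, P \otimes \CC_z) \neq 0$ is therefore a translate of $\hat B$. We let
$\lambda_P \in \NS(Y_P)$ be the polar class of $\bar P$.

For a set $I$ of constituents, put
\[
 Y_I = \bigcap_{P \in I} Y_P, \qquad
 \lambda_I = \sum_{P \in I} \lambda_P \big\vert_{Y_I},
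\]
and let $e_I$ be the number of Galois conjugates of the set $I$. Let $s$ be the number
of simple factors of $A$ up to isogeny, counted with multiplicity, and define
\[
 d(M) = \max \bigl\{ e_I \cdot h^0(Y_I,\lambda_I) \bigm| 1 \leq |I| \leq s \bigr\}.
\]
We call $M$ \emph{nondegenerate} if no constituent has Euler characteristic zero. In
that case every $Y_P$ equals $\Ah$, and we put $\lambda_M = \sum_P \lambda_P$.

\begin{theorem} \label{thm:main}
Suppose that $M \in \Db \MHM(A)$ admits a $\ZZ$-structure. Then every irreducible
component of every $S_m^k(A,M)$ contains a torsion point whose order $n$ satisfies
\[
 \varphi(n) \leq d(M),
\]
where $\varphi$ is Euler's function. If $M$ is nondegenerate, then also
$\varphi(n) \leq h^0(\Ah,\lambda_M)$.
\end{theorem}

The first inequality cannot be improved for any value of $n$.

\begin{example} \label{ex:curve}
Let $C$ be a curve of genus $g \geq 2$ with simple Jacobian, and let
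$b_1,\dots,b_{2g}$ be a basis of $H_1(C,\ZZ)$. Write $n = re$, where every prime
factor of $e$ divides $r$. Let $A$ be the quotient of the Jacobian whose lattice has
basis $b_1/e, b_2, \dots, b_{2g}$. By the Hurwitz formula, the morphism
$f \colon C \to A$ is birational onto its image.

Let $\zeta$ be a primitive $r$-th root of unity. Consider the local system
$\mathbb{V}$ on $C$ with fiber $\ZZ[\zeta]$, on which $b_1$ acts by $\zeta$ and the
other $b_i$ act trivially. Then $M = f_* \mathbb{V}_\QQ[1]$ has $\varphi(r)$
constituents. They are conjugate to each other, and each has $h^0(\Ah,\lambda_P) = e$.
Hence
\[
 d(M) = \varphi(r) e = \varphi(n).
\]
On the other hand, $S_1^{-1}(A,M)$ consists of $\varphi(n)$ characters of order $n$.
For $r = 2$, the second inequality in Theorem~\ref{thm:main} is an equality as well.
\end{example}

\subsection{The number of components}

Theorem~\ref{thm:main} comes from a bound for all components at once. Let
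\[
 \Sigma(M) = \sum_Z \, [Z \cap \Ah] \in H^*(\Ah,\ZZ),
\]
where $Z$ runs over the distinct subvarieties that occur as an irreducible component of
some $S_m^k(A,M)$. Call a class in $H^*(\Ah,\QQ)$ \emph{nef} if its integral over every
irreducible subvariety is nonnegative.

\begin{theorem} \label{thm:count}
Suppose that $M \in \Db \MHM(A)$ admits a $\ZZ$-structure. Then
\[
 \sum_{1 \leq |I| \leq s} (Y_I \hookrightarrow \Ah)_* \, e^{\lambda_I} - \Sigma(M)
\]
is nef. If $M$ is nondegenerate, then $e^{\lambda_M} - \Sigma(M)$ is also nef.
\end{theorem}

In the nondegenerate case, the cosets $Z \cap \Ah$ of codimension $r$ thus have total
degree at most that of $\lambda_M^r / r!$, for every polarization. In particular, all
the loci together have at most $\lambda_M^g / g!$ isolated points. On a simple abelian
variety we can say when this number is reached. The answer recalls Matsusaka's
characterization of Jacobians.

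\begin{theorem} \label{thm:Jacobian}
Let $A$ be simple of dimension $g \geq 2$. Let $P$ be a constituent of a mixed Hodge
module, with $\chi(A,P) \neq 0$ and $\dim \Supp P \geq 1$. Then there are at most
$\lambda_P^g / g!$ points $y \in \Ah$ such that $H^k(A, P \otimes \CC_y) \neq 0$ for
some $k \neq 0$. Equality holds if and only if $P$ is a unitary twist of
$f_* \CC_C[1]$, where $C$ is a smooth curve and $f \colon C \to A$ induces an isogeny
from its Jacobian to $A$.
\end{theorem}

Here is the idea of the proof. For a simple Hodge module $P$ with $\chi(A,P) > 0$,
define
\begin{equation} \label{eq:nu}
 \nu_P(y) = \frac{1}{2} \sum_{k \in \ZZ} (-1)^{k+1} k^2 \dim H^k(A, P \otimes \CC_y),
 \qquad y \in \Ah.
\end{equation}
In spite of the signs, this function goes up whenever any Betti number jumps. From
exterior convolution powers of $P$, we then construct ideal sheaves on $\Ah$ whose
orders of vanishing add up to $\nu_P$. They satisfy generic vanishing after a twist by
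line bundles whose classes add up to $\lambda_P$. Finally, these ideals have linear
resolutions at every point. This allows us to filter a line bundle of class $\lambda_I$
so that each component accounts for at least one subquotient. Theorem~\ref{thm:Schnell}
is used as an input; we do not reprove it.

\subsection{The conjecture of Beauville and Catanese}

For a projective complex manifold $X$ of dimension $r$ with $\Pic^0(X) \neq 0$, let
\[
 \Sigma_m^{p,q}(X) = \bigl\{ L \in \Pic^0(X) \bigm|
   \dim H^q(X, \Omega_X^p \otimes L) \geq m \bigr\}.
\]
Let $f \colon X \to A$ be the Albanese morphism, and put $M = f_* \QQ_X^H[r]$.

\begin{theorem}
Every irreducible component of $\Sigma_m^{p,q}(X)$ contains a point of finite order
$n$ with $\varphi(n) \leq d(M)$. Suppose in addition that $f$ is semismall and $f(X)$
contains no coset of positive dimension, or that $f$ is an embedding and $X$ is of
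general type. Then $\varphi(n) \leq d_1 \cdots d_j$, where $(d_1,\dots,d_j,0,\dots,0)$,
with $d_i > 0$, is the type of the alternating form
\[
 (\alpha,\beta) \mapsto \int_X c_{r-1}(\Omega_X^1) \cup \alpha \cup \beta
 \quad \text{on } H^1(X,\ZZ).
\]
\end{theorem}

\begin{proof}
Let $W$ be a component, and let $m'$ be the generic value of $\dim H^{p+q}(X,\CC_y)$
on $W$. By the Hodge decomposition and semicontinuity, $W$ is a component of
$S_{m'}^{p+q-r}(A,M) \cap \Ah$. Theorem~\ref{thm:main} gives the first assertion.

Under the extra hypothesis, $\rat M$ is perverse, and $M$ is nondegenerate by
\eqref{eq:structure}. Formula \eqref{eq:gamma} below and the Riemann--Roch theorem for
the complexes $\derR f_* \Omega_X^p$ give $\gamma(\rat M) = f_* c_{r-1}(\Omega_X^1)$.
The polar class of $\rat M$ exceeds $\lambda_M$ by a nef class, so its $h^0$ is at
least $h^0(\Ah,\lambda_M)$.
\end{proof}

\section{Preparation for the proof}

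\subsection{Hodge modules}

A \emph{Hodge module} will mean a polarizable complex Hodge module in the sense of
\cite{PPS}: the $i$-eigenspace of an endomorphism with square $-1$ of a polarizable
real Hodge module. Complex mixed Hodge modules, and complex variations of mixed Hodge
structure, are reduced to real ones in the same way. We use one letter for a Hodge
module $N$ and its perverse sheaf. If $(\Mmod,F)$ is the underlying filtered
$\mathscr{D}$-module, we write $\shG_p(N) = \gr_p^F \DR(\Mmod)$. We shall use the
following results.

\begin{enumerate}
\item[(H1)] Hodge modules are preserved by unitary twists and exterior products. Each is
a direct sum of Hodge modules with simple perverse sheaf. A simple one has the form
\eqref{eq:structure}, with $\bar P$ a Hodge module \cite{PPS}. In particular, every
constituent underlies a Hodge module.

\item[(H2)] For a homomorphism $f \colon A \to B$, the complex $f_* N$ is a direct sum
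of shifted Hodge modules, and $\shG_p(f_* N) \simeq \derR f_* \shG_p(N)$. In particular,
\[
 H^k \bigl( A, \shG_p(N) \otimes L_y \bigr) \simeq \gr_p^F H^k(A, N \otimes \CC_y).
\]
The hard Lefschetz theorem and the Hodge--Riemann relations hold on $H^*(A,N)$. The
Grothendieck dual of $\shG_p(N)$ is $\shG_{-p}$ of the dual of $N$. Only finitely many
$\shG_p(N)$ are nonzero. The first of them is the lowest nonzero step of $F$, a
coherent sheaf that we denote by $S(N)$ \cite{Saito-HM,Saito-MHM}.

\item[(H3)] The cohomology support loci of a constructible complex are finite unions of
linear subvarieties. If $P$ is perverse and $k \neq 0$, then
$S_1^k(A,P) \neq \Char(A)$. If moreover $P$ is simple and $\chi(A,P) > 0$, then
$\codim S_1^k(A,P) \geq 2|k| + 2$ \cite[\S\S2--5]{Schnell-holo}.
\end{enumerate}

\subsection{The Fourier--Mukai transform}

For a bounded complex of coherent sheaves $\shG$ on $A$, let $\hat\shG$ be the derived
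dual of its Fourier--Mukai transform. The derived fiber of $\hat\shG$ at $y$ is dual to
$\derR\Gamma(A, \shG \otimes L_y)$. Applying the operation twice gives back $\shG$, up
to pullback by $-1$.

A coherent sheaf $\shE$ is a \emph{GV-sheaf} if the locus where
$H^k(A,\shE \otimes L_y) \neq 0$ has codimension $\geq k$ for all $k$. This holds if
and only if $\hat\shE$ is a sheaf. If the inequalities are strict for $k \geq 1$, then
$\hat\shE$ is torsion-free. The tensor product of a GV-sheaf and an ample line bundle
has no higher cohomology. See \cite{Hacon,PP} for these facts. GV-sheaves are preserved
by pullback under isogenies and by direct image from cosets.

\begin{lemma} \label{lem:S}
If $N$ is a simple Hodge module with $\chi(A,N) > 0$, then the transform $\hat S(N)$ of
$S(N)$ is a nonzero torsion-free GV-sheaf.
\end{lemma}

\begin{proof}
By (H2) and (H3), the sheaf $S(N)$ satisfies the strict inequalities, so $\hat S(N)$ is
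a torsion-free sheaf. Its own transform is a nonzero sheaf.
\end{proof}

\begin{lemma} \label{lem:nef}
The Chern character of a GV-sheaf $\shE$ is nef.
\end{lemma}

\begin{proof}
Let $X \subseteq A$ be a subvariety of dimension $r$. For a sufficiently ample line
bundle $L$, the sheaf $\shO_X \otimes L$ has a left resolution whose first $g+1$ terms
are sums of ample line bundles. Fix $n \geq 1$. By generic flatness, a general
translate of $\shO_X \otimes L$ is Tor-independent of the GV-sheaf $[n]^* \shE$. Their
tensor product therefore has no higher cohomology, and its Euler characteristic
\[
 n^{2r} \int_X \ch_r(\shE) + O(n^{2r-2})
\]
is nonnegative. Now let $n \to \infty$.
\end{proof}

\subsection{Linear complexes}

We always use the exponential map as a local coordinate system on $\Char(A)$ and on
cosets. A complex of free modules is \emph{linear} if its differentials are matrices of
linear forms. An isomorphism between minimal complexes induces an isomorphism between
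their linear parts, so a linear representative is unique if it exists.

Let $U = H^1(A,\CC)$. For a graded module $H$ over the exterior algebra of $U$, let
$\bL(H)$ be the linear complex $H \otimes \shO_U$ whose differential at $x \in U$ is
multiplication by $x$. We write $H(x)$ for the cohomology of $(H,x)$.

The next lemma goes back to Green and Lazarsfeld \cite{GL}. For objects of geometric
origin, see Popa and Schnell \cite{PS}, and Bhatt, Schnell and Scholze \cite{BSS}, who
also argue with weights. We include a proof in the generality that we need.

\begin{lemma} \label{lem:linear}
Let $N$ be a Hodge module on $A$, and let $H = H^*(A,N)$.
\begin{enumerate}
\item[(a)] Near $0 \in U$, the perfect complex that computes the cohomology of
$N \otimes \CC_{\exp x}$ is quasi-isomorphic to $\bL(H)$.
\item[(b)] Near every point of $\Ah$, each $\hat\shG_p(N)$ is quasi-isomorphic to a
linear complex.
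\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bC$ be a minimal model at $0$ of the complex in (a). Its linear part is given by
cup product, so we may identify it with $\bL = \bL(H)$. It suffices to find a morphism
$\bL \to \bC$ that is the identity modulo the maximal ideal $\mm$. By the Artin--Rees
lemma, applied to the differential of $\Hom(\bL,\bC)$, it is enough to do this modulo
$\mm^n$ for every $n$.

The ring $\CC[U]/\mm^n$ is a split mixed Hodge structure in which $\Sym^j U^*$ has
weight $-j$. Give the trivial bundle with this fiber the tautological connection
$d - \sum t_i \omega_i$, where the $\omega_i$ are a basis of invariant one-forms and
the $t_i \in U^*$ are the dual basis. With the constant filtrations, this is a
graded-polarizable variation of mixed Hodge structure $\mathcal{U}_n$. Cup product is a
morphism of Hodge structures, so $\bL^\vee \otimes_{\CC[U]} \mathcal{U}_n$ is a complex
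of such variations. Its tensor product with $N$ is a complex of mixed Hodge modules, and
\[
 H^i \bigl( A, N \otimes \bL^\vee \otimes \mathcal{U}_n \bigr)
   \simeq H^i \Hom(\bL, \bC/\mm^n \bC).
\]
The $\mm$-adic filtration thus gives a spectral sequence of mixed Hodge structures. In
total degree $i$ and filtration degree $j < n$, its $E_1$-term is
\[
 \bigoplus_k \Hom(H^k, H^{k+i}) \otimes \Sym^j U^*,
\]
which is pure of weight $i - j$. The differential $d_r$ changes the weight by $1-r$, so
it vanishes for $r \geq 2$. The identity is killed by $d_1$, because $\bL$ is the linear
part of $\bC$. It therefore lifts to $H^0$, and this proves (a).

For (b), we may twist $N$ and work at the origin. Repeat the argument with $H^{0,1}(A)$
in place of $U$. The Hodge filtration of $\mathcal{U}_n$ is now concentrated in degree
$0$, and its holomorphic bundle is the Poincar\'e bundle modulo $\mm^n$. By strictness,
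the identity lifts to $F^0 H^0$. Since $\gr^F$ commutes with the cohomology of a complex
of mixed Hodge modules, the image of this lift in $\gr_F^0$ gives, for each $p$, a
morphism from $\gr_p^F \bL$ to the Fourier--Mukai transform of $\shG_p(N)$ modulo
$\mm^n$. It is the identity modulo $\mm$. We conclude as before, and dualize.
\end{proof}

We also need a version of the $\partial\bar\partial$-lemma. Its proof is the usual
formal argument with the K\"ahler identities.

\begin{lemma} \label{lem:ddbar}
For $v \in H^{1,0}(A)$, the module $H = H^*(A,N)$ over the exterior algebra on $v$ and
$\bar v$ is the direct sum of a trivial module and a free module.
\end{lemma}

\begin{proof}
Fix an ample class. Let $\Lambda$ be the dual Lefschetz operator, and $\mathsf{w}$ the
Weil element of the resulting $\mathfrak{sl}_2$-action. Put $\delta = [\Lambda,\bar v]$
and $\bar\delta = [\Lambda,v]$. Since $\bar v$ has degree one and commutes with the
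Lefschetz operator, $\mathsf{w}^{-1} \bar v \mathsf{w} = \pm\delta$.

By the Hodge--Riemann relations, $H$ has a hermitian inner product for which the spaces
$H^{p,q}$ are orthogonal, and which on each of them is a multiple of
$Q(a,\mathsf{w} b)$. Here $Q$ is the sesquilinear pairing given by the polarization.
Consequently, on each $H^{p,q}$, the operator $\delta$ is a nonzero multiple of the
adjoint of $v$. With $\square = v\delta + \delta v$, it follows that
$H = \ker\square \oplus \im\square$, and that $v$ vanishes on $\ker\square$. The same
holds for $\bar v$ and $\bar v \bar\delta + \bar\delta \bar v$.

Taking the commutator of $\Lambda$ with $v\bar v + \bar v v = 0$ and with
$\bar v^2 = 0$, we get
\[
 \bar v \bar\delta + \bar\delta \bar v = -\square, \qquad
 \delta \bar v + \bar v \delta = 0.
\]
Thus $\square$ commutes with $v$ and $\bar v$, and $\ker\square$ is a trivial module.
Suppose that $a \in \im\square$ is killed by $v$ and $\bar v$. Write $a = \square^2 b$
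with $b \in \im\square$. Then $b$ is also killed by $v$ and $\bar v$, and
$a = -v\delta\bar v\bar\delta b = v\bar v\delta\bar\delta b$. So the socle of
$\im\square$ is the image of $v\bar v$, which means that $\im\square$ is free.
\end{proof}

\subsection{One function that detects all jumps}

We now study the function \eqref{eq:nu}. The idea of extracting numerical inequalities
from linear complexes is due to Lazarsfeld and Popa \cite{LP}. The last step of the
proof is a variant of Schnell's reconstruction of the Fourier--Mukai transform of a
simple holonomic module \cite[\S5]{Schnell-holo}.

\begin{proposition} \label{prop:strict}
Let $P$ be a simple Hodge module with $\chi(A,P) > 0$, and let $y \in \Ah$. For all
$z \in \Ah$ close to $y$, we have $\nu_P(z) \leq \nu_P(y)$. If equality holds, then
$P \otimes \CC_y$ and $P \otimes \CC_z$ have the same Betti numbers.
\end{proposition}

\begin{proof}
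Write $z = y \exp(w)$ with $w = v - \bar v$ and $0 \neq v \in H^{1,0}(A)$. Put
$w' = v + \bar v$, $H = H^*(A,P \otimes \CC_y)$, and $H' = H(w)$. The linear part of the
minimal model of $\bL(H)$ at $w$ is $\bL(H')$. Lemma~\ref{lem:linear}, applied at $y$
and at $z$, therefore identifies the module $H'$ with $H^*(A, P \otimes \CC_z)$. By (H3)
and homogeneity, for $k \neq 0$,
\begin{equation} \label{eq:codim}
 \codim \bigl\{ x \in U \bigm| H(x)^k \neq 0 \text{ or } H'(x)^k \neq 0 \bigr\}
   \geq 2|k| + 2.
\end{equation}
These sets have codimension at least $4$. Hence there is a Zariski-open set
$U^\circ \subseteq U$, invariant under translation by $\CC w + \CC w'$ and with
complement of codimension at least $2$, on which $H(x)$ and $H'(x)$ are concentrated in
degree $0$.

\step{1}
Let $K = \ker w$, $D = wH$, and $E = ww'H$. We have exact sequences of modules
\[
 0 \to D \to K \to H' \to 0, \qquad
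 0 \to K \to H \xrightarrow{w} D[1] \to 0, \qquad
 0 \to E \to D \xrightarrow{w'} E[1] \to 0,
\]
the last one by Lemma~\ref{lem:ddbar}. We claim that $E(x)$ is concentrated in degree
$1$ for all $x \in U^\circ$.

Let $k \neq 0,1$. By the first sequence, the inclusion induces an isomorphism
$\iota \colon D(x)^k \to K(x)^k$. Give the second sequence the differential $x + tw$.
Its connecting map $D(x)^k \to K(x)^k$ has the form $\partial + t\iota$, and is an
isomorphism for every $t \in \CC$. So $\iota^{-1}\partial$ has no eigenvalue, and
$D(x)^k = 0$.

Now give the third sequence the differential $x + tw'$. For any $k$, we obtain an exact
sequence
\[
 D(x+tw')^{k-1} \to E(x)^k \xrightarrow{\partial' + t} E(x)^k \to D(x+tw')^k.
\]
If $E(x)^k \neq 0$, we can choose $t$ so that $\partial' + t$ is not invertible. Both
outer terms are then nonzero, which forces $k = 1$. This proves the claim.

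\step{2}
The Poincar\'e polynomials of $H$ and $H'$ differ by $(1+t^{-1})^2$ times that of $E$.
Since $k^2 - 2(k-1)^2 + (k-2)^2 = 2$, we find, for every $x \in U^\circ$,
\[
 \nu_P(y) - \nu_P(z) = -\sum_k (-1)^k \dim E^k = \dim E(x)^1 \geq 0.
\]

\step{3}
Suppose that equality holds. Then $\bL(E)$, and hence $\bL(D)$, is exact on $U^\circ$.
So $\bL_1 = \bL(H)$ and $\bL_2 = \bL(H')$ are both quasi-isomorphic to $\bL(K)$ there.

Let $\xi$ be a point of the scheme $U \setminus U^\circ$, of codimension $c \geq 2$ in
$U$. By \eqref{eq:codim}, the minimal models of $\bL_1$ and $\bL_2$ at $\xi$ lie in
degrees $[-k,k]$, for some $k \geq 0$ with $2k+2 \leq c$. The local cohomology of
$\derR\shHom(\bL_i,\bL_j)$ at $\xi$ therefore lies in degrees $\geq c - 2k \geq 2$. It
follows that restriction to $U^\circ$ is bijective on $\Hom(\bL_i,\bL_j)$, taken in the
derived category, for all $i,j \in \{1,2\}$. Thus $\bL_1 \simeq \bL_2$ on all of $U$.
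Taking fibers at the origin gives the result.
\end{proof}

\subsection{Ideals with linear resolutions}

Let $Y$ be a coset, and let $\nu \colon Y \to \NN$ be a function such that each set
$\{\nu \geq m\}$ is a finite union of cosets. The irreducible components of these sets
are the \emph{strata} of $\nu$; in particular, $Y$ is a stratum. For a coset
$W \subseteq Y$, let $\nu(W)$ be the minimum of $\nu$ on $W$.

\begin{definition}
The function $\nu$ is \emph{conical} if every $y \in Y$ lies on a smallest stratum
$Y_y$.
\end{definition}

In that case, $Y_y$ agrees with $\{\nu \geq \nu(y)\}$ near $y$, and the restriction of
$\nu$ to any coset is again conical. For a coset $W \subseteq Y$, let
$\shJ_W \subseteq \shO_Y$ be its ideal sheaf, and define
\[
 \shI_W = \bigl\{ h \in \shO_W \bigm|
   \ord_y h \geq \nu(y) - \nu(W) \text{ for all } y \in W \bigr\}.
\]

Let $R_y$ be the ring of polynomial functions on the normal space to $Y_y$ at $y$.
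Every stratum $W$ through $y$ contains $Y_y$. So near $y$, the sheaves $\shJ_W$ and
$\shI_W$ come from graded $R_y$-modules. We write $\reg_y$ for the Castelnuovo--Mumford
regularity of such a module $E$. Recall that $\reg E \leq r$ means $H_\mm^i(E)_j = 0$
for $i + j > r$, or equivalently $\Tor_i(E,\CC)_j = 0$ for $j - i > r$. Regularity is
unchanged by pullback along a linear projection and by direct image along a linear
embedding.

\begin{lemma} \label{lem:saturation}
Let $\nu$ be conical on $Y$, and let $G$ be a finite-dimensional vector space, placed in
degree $0$. Let $\shE \subseteq \shI_Y \otimes G$ be a coherent subsheaf, with equality
on a dense open set. Suppose that near each $y$, it comes from a graded submodule
$E \subseteq R_y \otimes G$ with $H_\mm^1(E)_j = 0$ for $j \geq \nu(y) - \nu(Y)$. Then
$\shE = \shI_Y \otimes G$.
\end{lemma}

\begin{proof}
Otherwise, choose $y$ in the support of the quotient with $\nu(y)$ minimal. Near $y$,
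the quotient is supported on $Y_y$. It therefore comes from a nonzero $R_y$-module $Q$
of finite length, which lives in degrees $\geq \nu(y) - \nu(Y)$. Since the quotient is a
torsion sheaf, $Y_y \neq Y$, and so $H_\mm^0(R_y \otimes G) = 0$. Hence $Q$ embeds into
$H_\mm^1(E)$, a contradiction.
\end{proof}

\begin{proposition} \label{prop:filtration}
Let $\nu$ be conical on $Y$. Suppose that $\reg_y \shI_W \leq \nu(y) - \nu(W)$ for every
stratum $W$ and every $y \in W$. Then $\shO_Y$ has a finite filtration whose subquotients
are of the form $\shI_W$ with $W$ a stratum, and every stratum occurs.
\end{proposition}

\begin{proof}
We may assume that $\nu(Y) = 0$. For $k \geq 0$, let
\[
 \shI^{(k)} = \bigcap_{\nu(W) > k} \shJ_W^{\,\nu(W) - k},
\]
where $W$ runs over the strata. These ideals increase from $\shI^{(0)} = \shI_Y$ to
$\shO_Y$. We refine this filtration, and prove at the same time, by induction on $k$,
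that
\begin{equation} \label{eq:reg}
 \reg_y \shI^{(k)} \leq \nu(y) - k \quad \text{whenever } \nu(y) \geq k.
\end{equation}
This holds for $k = 0$ by assumption. Let $k \geq 1$.

\step{1}
We pass from $\shI^{(k-1)}$ to $\shI^{(k)}$ by treating the strata $W$ with
$\nu(W) \geq k$ one at a time, in order of increasing dimension. At each step we lower
the exponent of $\shJ_W$ from $d+1$ to $d = \nu(W) - k$. Let $\shI' \subseteq \shI''$ be
the ideals before and after this step. Let $G$ be the space of forms of degree $d$ on
the normal space to $W$ that vanish to order at least $\nu(W') - k + 1$ along every
stratum $W' \supsetneq W$. We claim that
\begin{equation} \label{eq:quotient}
 \shI''/\shI' \simeq \shI_W \otimes G.
\end{equation}
With $G$ in degree $d$, the right-hand side has $\reg_y \leq \nu(y) - k$. Using
\eqref{eq:reg} for $k-1$ and the claim for the earlier steps, we may therefore assume
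that $\reg_y \shI' \leq \nu(y) - k + 1$ for all $y \in W$.

The quotient $\shE = \shI''/\shI'$ embeds into $\shJ_W^d/\shJ_W^{d+1}$, the trivial
bundle of forms of degree $d$ on the normal space. At a general point of $W$, its image
is $\shO_W \otimes G$. Fix $y \in W$, and put $r = \nu(y) - k$. Since $Y_y \subseteq W$,
the exponent of $Y_y$ in $\shI''$ is $r$. The derivatives of order $d$ of a section of
$\shI''$ thus vanish at $y$ to order at least $r - d = \nu(y) - \nu(W)$. This shows that
$\shE \subseteq \shI_W \otimes G$.

Near $y$, we have an exact sequence $0 \to I' \to I'' \to E(-d) \to 0$ of graded
$R_y$-modules, and hence an exact sequence
\[
 H_\mm^1(I'') \to H_\mm^1 \bigl( E(-d) \bigr) \to H_\mm^2(I').
\]
The left term vanishes in degrees $\geq r$, because $I''$ is the intersection of $\mm^r$
with a saturated ideal. The right term does too, because $\reg I' \leq r+1$.
Lemma~\ref{lem:saturation}, applied on $W$, now proves \eqref{eq:quotient}.

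If $k = \nu(W)$, then $G = \CC$, because $\nu(W') < \nu(W)$ for every stratum
$W' \supsetneq W$. So every stratum occurs.

\step{2}
It remains to prove \eqref{eq:reg}. Suppose that $\nu(y) \geq k$, and let
$I^{(k-1)} \subseteq I^{(k)}$ be the corresponding ideals of $R_y$. By Step~1, their
quotient has regularity at most $\nu(y) - k$. It is therefore enough to show that
\[
 \Tor_i(I^{(k-1)},\CC) \to \Tor_i(I^{(k)},\CC)
\]
is zero. We have $I^{(k-1)} \subseteq \mm$, and the partial derivatives of its elements
lie in $I^{(k)}$. So this follows from a known criterion in characteristic zero
\cite{Maleki,NV}, whose proof is short. Compute $\Tor$ by the complex of polynomial
differential forms, with differential the contraction $\iota$ with the Euler vector
field. A homogeneous cycle $z$ with coefficients in $I^{(k-1)}$ has total degree $e > 0$.
It satisfies $ez = \iota(dz)$, and $dz$ has coefficients in $I^{(k)}$.
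\end{proof}

\section{Proof of the theorems}

\subsection{Counting strata}

We first treat Hodge modules $N$ for which $\hat S(N)$ has rank one.

\begin{definition} \label{def:Hodge-type}
Let $Y$ be a coset, $\nu \colon Y \to \NN$ a function, and $\lambda \in \NS(Y)$. The
pair $(\nu,\lambda)$ is \emph{of Hodge type} if there are a simple Hodge module $N$ on
an abelian variety $B$, with $\chi(B,N) > 0$, and an embedding of $Y$ as a coset in
$\hat B$, such that
\[
 \hat S(N) \simeq \shI \otimes \shL, \qquad \nu(y) = \ord_y \shI, \qquad
 \lambda = c_1(\shL)\big\vert_Y.
\]
Here $\shL$ is a line bundle on $\hat B$, and $\shI \subseteq \shO_{\hat B}$ is an ideal
whose zero locus has codimension at least $2$.
\end{definition}

Such pairs can be restricted to smaller cosets. They can also be added, by taking the
exterior product of the Hodge modules and embedding $Y$ diagonally. The class $\lambda$
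is nef by Lemmas~\ref{lem:S} and~\ref{lem:nef}.

\begin{lemma} \label{lem:heredity}
In this situation, $\nu = \ord \shI$ is conical on $\hat B$. For every coset
$W \subseteq \hat B$, the sheaf $\shI_W \otimes \shL$ is a GV-sheaf, and
$\reg_y \shI_W \leq \nu(y) - \nu(W)$ for all $y \in W$.
\end{lemma}

\begin{proof}
Let $V$ be the tangent space of $\hat B$. By Lemma~\ref{lem:linear}, the stalk $\shI_y$
comes from a graded $\CC[V]$-module with a linear resolution. Embed this module into its
double dual, which is free of rank one. Since $\shI^{\vee\vee} = \shO_{\hat B}$, we see
that $\shI_y$ is generated by forms of a single degree, necessarily $\nu(y)$.

A form of degree $\nu(y)$ has order $\nu(y)$ at $v \in V$ exactly when it is invariant
under translation by $\CC v$. So near $y$, the set $\{\nu \geq \nu(y)\}$ is a linear
subspace, and $\nu$ is invariant under translation by it. At a general point of a
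component of $\{\nu \geq m\}$, this shows that the component is a coset. The invariance
then shows that $\nu$ is conical.

Now let $W = y_0 + \hat B'$, where $f \colon B \to B'$ is a quotient with connected
fibers. By (H1) and (H2), we can write
$f_*(N \otimes \CC_{y_0}) \simeq \bigoplus_i N_i[-j_i]$ with $N_i$ simple. Let $p$ be
the index with $\shG_p(N) = S(N)$. Then $\shG_q(N_i) = 0$ for $q < p$, so $\shG_p(N_i)$
is either zero or $S(N_i)$. By base change, the derived restriction of $\hat S(N)$ to
$W$ is the direct sum of some of the complexes $\hat S(N_i)[j_i]$. Those with
$\chi(B',N_i) = 0$ are generically zero, by (H3). To the others we apply
Lemmas~\ref{lem:S} and~\ref{lem:linear}. We conclude that
\[
 \shE = (\shI \otimes \shO_W)/\text{torsion}
\]
has a linear resolution at every point, and that $\shE \otimes \shL$ is a GV-sheaf.

Put $d = \nu(W)$. At a general point of $W$, the ideal $\shI$ is generated by a space
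$G \neq 0$ of forms of degree $d$ on the normal space to $W$. Consequently, $\shE$ is
the image of $\shI \to \shJ_W^d/\shJ_W^{d+1}$. It is contained in $\shI_W \otimes G$,
with equality generically.

At any $y \in W$, the generators of $\shI_y$ found above map to elements of degree
$\nu(y) - d$ that are invariant along the smallest stratum of $\nu\vert_W$ through $y$.
They generate a graded module $E$ that gives $\shE$ near $y$. A graded module generated
in one degree is, up to a shift, the associated graded of its stalk. So $E$ has a linear
resolution, and $\reg E = \nu(y) - d$. Lemma~\ref{lem:saturation} gives
$\shE = \shI_W \otimes G$, and both assertions follow.
\end{proof}

\begin{proposition} \label{prop:strata}
Let $(\nu,\lambda)$ be a pair of Hodge type on a coset $i \colon Y \hookrightarrow \Ah$.
\begin{enumerate}
\item[(a)] The class $i_* e^\lambda - \sum_W [W]$ is nef, where $W$ runs over the strata
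of $\nu$.
\item[(b)] At most $h^0(Y,\lambda)$ strata are translates of any given abelian
subvariety.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:heredity}, we can apply Proposition~\ref{prop:filtration} on $Y$.
After tensoring the filtration by $\shL$, we obtain
\[
 i_* e^\lambda = \sum_W a_W \ch \bigl( i_*(\shI_W \otimes \shL) \bigr)
\]
with integers $a_W \geq 1$. Each Chern character on the right begins with $[W]$, and all
its homogeneous parts are nef by Lemma~\ref{lem:nef}. This proves (a).

For (b), we may assume that $Y$ is an abelian variety. Suppose that $a \geq 1$ strata
are translates of $R$. Since $\lambda$ is nef, there is an abelian subvariety $T$,
orthogonal to $R$ for $\lambda$, such that $R \times T \to Y$ is an isogeny. Let $e$ be
its degree. Applying (a) inside $Y$ and integrating over $T$ gives
$ae \leq \chi(T,\lambda)$. In particular, $\lambda$ is ample on $T$, so the connected
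kernel $R_0$ of $\lambda$ lies in $R$. The isogeny $R/R_0 \times T \to Y/R_0$ again has
degree $e$. Hence
\[
 e \cdot h^0(Y,\lambda) = h^0(R,\lambda) \cdot \chi(T,\lambda) \geq ae. \qedhere
\]
\end{proof}

\subsection{Exterior powers}

To produce pairs of Hodge type, we use convolution powers, as do Kr\"amer and Weissauer
\cite{KW} and Schnell \cite{Schnell-torsion}. The exponent is chosen so that the first
step of the Hodge filtration on generic cohomology is a determinant.

Let $P$ be a simple Hodge module with $\chi(A,P) > 0$, and write $\shG_q = \shG_q(P)$.
Let $\Ah^\circ$ be the open set where $H^k(A,P \otimes \CC_y) = 0$ for all $k \neq 0$.
By (H3), its complement is a finite union of cosets of codimension at least $2$. On
$\Ah^\circ$, each $\hat\shG_q$ is a vector bundle, say of rank $r_q$. Define
\[
 \epsilon_q(y) = \sum_k (-1)^{k+1} k \dim H^k(A,\shG_q \otimes L_y), \qquad
 \nu_p = \sum_{q \leq p} \epsilon_q, \qquad
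 \lambda_p = \sum_{q \leq p} c_1(\hat\shG_q).
\]

\begin{proposition} \label{prop:wedge}
Each pair $(\nu_p,\lambda_p)$ is of Hodge type, and all but finitely many are zero.
Their sum is $(\nu_P,\lambda_P)$, which is therefore also of Hodge type.
\end{proposition}

\begin{proof}
There are three steps.

\step{1}
We construct the Hodge module. Put $r = \sum_{q \leq p} r_q$, and let
$\mu \colon A^r \to A$ be the addition morphism. The symmetric group acts on the complex
of Hodge modules $\mu_*(P^{\boxtimes r})$ by \cite{MSS}. By (H2) and the K\"unneth
formula,
\[
 \bigoplus_q \hat\shG_q \bigl( \mu_* P^{\boxtimes r} \bigr)
   \simeq \Bigl( \bigoplus_q \hat\shG_q \Bigr)^{\otimes r}
\]
as graded complexes. Twisting by the sign character if necessary, we arrange that the
group acts on the right by permuting the factors. Let $\Alt^r P$ be the alternating part.
It is a direct sum of shifts of simple Hodge modules, and corresponds to the derived
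exterior power $\bigwedge^r \bigoplus_q \hat\shG_q$.

On $\Ah^\circ$, this exterior power is a graded vector bundle. It vanishes in degrees
below $p_0 = \sum_{q \leq p} q r_q$, and in degree $p_0$ it is the line bundle
$\bigotimes_{q \leq p} \det \hat\shG_q$. So exactly one simple summand $N$ has
$\hat\shG_{p_0}(N) \neq 0$ on $\Ah^\circ$. By (H3), it occurs without shift and has
$\chi(A,N) > 0$. Lemma~\ref{lem:S} then forces $\shG_{p_0}(N) = S(N)$. Therefore
$\hat S(N) \simeq \shI \otimes \shL$ as in Definition~\ref{def:Hodge-type}, with
$c_1(\shL) = \lambda_p$.

\step{2}
We show that $\ord_y \shI = \nu_p(y)$. Both sides vanish on $\Ah^\circ$, so we may
assume that $y \notin \Ah^\circ$; in particular, $g \geq 2$. Both $\hat S(N)$ and
$\bigotimes_{q \leq p} \bigwedge^{r_q} \hat\shG_q$ are direct summands of
$\shK = \hat\shG_{p_0}(\Alt^r P)$, and agree with $\shK$ on $\Ah^\circ$. Represent all
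these complexes by linear complexes at $y$, using Lemma~\ref{lem:linear}. A linear
complex gives a complex on the projectivized tangent space $\PP^{g-1}$, in which the
term of degree $j$ is twisted by $\shO(j)$.

Remove from $\PP^{g-1}$ the directions tangent to $\Ah \setminus \Ah^\circ$; they form a
set of codimension at least $2$. On what remains, $\hat\shG_q$ gives a vector bundle of
rank $r_q$ with determinant $\shO(\epsilon_q(y))$. So $\shK$ gives $\shO(\nu_p(y))$. On
the other hand, $\shI_y$ is generated by forms of degree $\ord_y \shI$, so $\hat S(N)$
gives $\shO(\ord_y \shI)$. The two degrees must agree.

\step{3}
We compute the sums. Write $h_q^k = \dim H^k(A,\shG_q \otimes L_y)$. The hard Lefschetz
theorem gives $h_q^{-k} = h_{q-k}^k$. Hence $\sum_q \epsilon_q = 0$, and
\[
 \sum_p \nu_p(y) = -\sum_q q\,\epsilon_q(y) = \sum_{k,q} (-1)^k k q \, h_q^k
  = \sum_{k > 0} (-1)^{k+1} k^2 \sum_q h_q^k = \nu_P(y).
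\]

Let $u_q \in H_2(A,\QQ)$ be the part of dimension one of $\ch(\shG_q)$. By
Riemann--Roch, $c_1(\hat\shG_q)$ is the divisor class determined by $u_q$. If $(\Mmod,F)$
underlies $P$, the triviality of $\Omega_A^1$ gives
\[
 \sum_q \ch(\shG_q)\, t^{q+g} = (1-t)^{g+1} \sum_p \ch(F_p \Mmod)\, t^p.
\]
For $p \gg 0$, the sheaf $\bigoplus_{q \leq p} \gr_q^F \Mmod$ is the direct image of the
$p$-th twist of a fixed coherent sheaf on $A \times \PP^g$, whose cycle is the closure
of the characteristic cycle. The part of dimension one of $\ch(F_p \Mmod)$ is therefore
a polynomial in $p$ of the form $\gamma(P)\, p^{g-1}/(g-1)! + \dotsb$. It follows that
$\sum_q u_q t^{q+g} \equiv (1-t)\gamma(P)$ modulo $(1-t)^2$. In other words,
\begin{equation} \label{eq:gamma}
 \sum_q u_q = 0 \quad \text{and} \quad \sum_p \sum_{q \leq p} u_q = \gamma(P).
\end{equation}
This computation is valid for any Hodge module. In our case it gives
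$\sum_p \lambda_p = \lambda_P$.
\end{proof}

\subsection{Reduction to the constituents}

From now on, $M \in \Db \MHM(A)$ admits a $\ZZ$-structure. For a constituent $P$ as in
\eqref{eq:structure}, we transport $\nu_{\bar P}$ to a function $\nu_P$ on $Y_P$. The
cohomology of $P \otimes \CC_y$ for $y \in Y_P$ is, up to a shift, the tensor product of
$H^*(\ker q,\CC)$ with the cohomology of the corresponding twist of $\bar P$. So these
two sets of Betti numbers determine each other, and Proposition~\ref{prop:strict} holds
for $\nu_P$ on $Y_P$.

Put $\nu_I = \sum_{P \in I} \nu_P$. By Proposition~\ref{prop:wedge}, the pair
$(\nu_I,\lambda_I)$ is of Hodge type on each component of $Y_I$.

\begin{lemma} \label{lem:reduction}
Let $Z$ be an irreducible component of $S_m^k(A,M)$, and let $W = Z \cap \Ah$. Let $I_0$
be the set of constituents $P$ with $W \subseteq Y_P$. Then $W$ is a stratum of
$\nu_{I_0}$. It is also a stratum of $\nu_I$ for some $I \subseteq I_0$ with
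$1 \leq |I| \leq s$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Schnell}, $W$ is a coset. Choose a general point $y \in W$. It lies
on no other component of $S_m^k(A,M)$, and on no $Y_P$ with $P \notin I_0$. Since
$m \geq 1$, the set $I_0$ is nonempty. For $P \in I_0$, let $W_P$ be the smallest stratum
of $\nu_P$ through $y$; it contains $W$. Let $W'$ be the component through $y$ of
$\bigcap_{P \in I_0} W_P$. By Proposition~\ref{prop:strict}, the Betti numbers of every
constituent are constant on $W'$ near $y$.

We claim that the same is true for $M$. Write $W' = y + \hat B$ for a quotient
$f \colon A \to B$. For each constituent $P$, the complex $f_*(P \otimes \CC_y)$ is a
direct sum of shifts of simple perverse sheaves $N$. By semicontinuity, the Betti numbers
of $N \otimes \CC_z$ are constant for $z \in \hat B$ near $0$. By (H3), they vanish
outside degree $0$. The perverse cohomology sheaves $Q^j$ of
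$\derR f_*(\rat M \otimes \CC_y)$ are successive extensions of such $N$, so they have the
same vanishing property. The perverse Leray spectral sequence now gives
\[
 \dim H^k(A, \rat M \otimes \CC_{y+z}) = \dim H^0(B, Q^k \otimes \CC_z) = \chi(B,Q^k)
\]
for $z$ near $0$, as claimed.

It follows that $W' \subseteq S_m^k(A,M)$, and hence $W' = W$. For any nonempty
$I \subseteq I_0$, semicontinuity shows that $\{\nu_I \geq \nu_I(y)\}$ agrees near $y$
with $\bigcap_{P \in I} W_P$. Thus $W$ is a stratum of $\nu_{I_0}$. A strictly decreasing
chain of abelian subvarieties of $\Ah$ has at most $s$ steps. So at most $s$ of the
cosets $W_P$ suffice to cut out $W$ near $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Distinct components $Z$ give distinct cosets $Z \cap \Ah$, and the class of any coset is
nef. So the first assertion follows from Lemma~\ref{lem:reduction} and
Proposition~\ref{prop:strata}(a), applied to each component of each $Y_I$. If $M$ is
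nondegenerate, then $I_0$ is always the set of all constituents, and
$\lambda_{I_0} = \lambda_M$. This gives the second assertion.
\end{proof}

\subsection{Torsion points on components}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be a component. It is a torsion translate of a subtorus
$\Char(B) \subseteq \Char(A)$. Let $n$ be its order in the quotient torus. A subtorus is
a direct factor, so $Z$ contains a point of order exactly $n$. The orbit of $Z$ under
$\Gal(\CC/\QQ)$ consists of $\varphi(n)$ translates of $\Char(B)$.

Choose $I$ as in Lemma~\ref{lem:reduction}. Let $\Gamma \subseteq \Gal(\CC/\QQ)$ be the
stabilizer of the set $I$; it has index $e_I$. The coset $W = Z \cap \Ah$ is a stratum of
$\nu_I$. This means that $W \subseteq Y_I$, and that $\nu_I(W') < \nu_I(W)$ for every
coset $W'$ with $W \subsetneq W' \subseteq Y_I$. The cosets containing $W$ correspond, by
Zariski closure, to the arithmetic subvarieties containing $Z$. The condition can
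therefore be expressed through the generic Betti numbers of the twists of the $P \in I$
along those arithmetic subvarieties. In this form it is preserved by $\Gamma$.

Consequently, $\sigma(Z) \cap \Ah$ is a stratum of $\nu_I$ for every $\sigma \in \Gamma$.
All these strata are translates of $\hat B$. By Proposition~\ref{prop:strata}(b), there
are at most $h^0(Y_I,\lambda_I)$ of them. Hence
\[
 \varphi(n) \leq e_I \cdot h^0(Y_I,\lambda_I) \leq d(M).
\]
If $M$ is nondegenerate, the same argument applies to the set $I_0$ of all constituents,
for which $e_{I_0} = 1$.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem~\ref{thm:Jacobian}]
We use the notation of Proposition~\ref{prop:wedge}. Since $A$ is simple, the set
$\Ah \setminus \Ah^\circ$ is finite, and each $\lambda_p$ is zero or ample. By
Proposition~\ref{prop:strict}, a point $y \notin \Ah^\circ$ has $\nu_P(y) > 0$, so it is a
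stratum of some $\nu_p$. Proposition~\ref{prop:strata} gives
\begin{equation} \label{eq:refined}
 \bigl| \Ah \setminus \Ah^\circ \bigr| \leq \sum_p \frac{\lambda_p^g}{g!}
   \leq \frac{\lambda_P^g}{g!}.
\end{equation}
As $g \geq 2$, the second inequality is strict if two of the $\lambda_p$ are nonzero.

Let $p_-$ and $p_+$ be the first and last indices with $\shG_p \neq 0$. At a general
point of its support, $P$ is a variation of Hodge structure, and so
$p_+ - p_- \geq \dim \Supp P$. Lemma~\ref{lem:S}, for $P$ and its dual, shows that
$r_{p_-}$ and $r_{p_+}$ are positive. We claim that $\lambda_p \neq 0$ for
$p_- \leq p < p_+$.

Suppose that $\lambda_p = 0$, and let $N \subseteq \Alt^r P$ be the summand constructed
above. By Proposition~\ref{prop:strata}, the function $\nu_p$ has no stratum of dimension
zero, so it vanishes. Then $\hat S(N)$ is a topologically trivial line bundle. Hence
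$S(N)$, and with it the simple module $N$, is supported at a point.

Let $y$ be general, and put $H = H^0(A,P \otimes \CC_y)$. The cohomology of
$N \otimes \CC_y$ is the line $\bigwedge^r F_p H \subseteq \bigwedge^r H$. Writing $*$
for convolution, consider the composition
\[
 N * P \to \Alt^r P * P \to \Alt^{r+1} P.
\]
On the cohomology of the twists by $\CC_y$, it is the wedge product with that line, so
its kernel is $F_p H$. But $N * P$ is a translate of $P$, hence simple, and
$\Alt^{r+1} P$ is semisimple. The induced morphism on perverse cohomology in degree $0$
is therefore zero or a split injection. This forces $F_p H = H$ or $F_p H = 0$, which is
false for $p_- \leq p < p_+$. The claim follows. In particular, $\lambda_P$ is ample.

Now suppose that equality holds throughout \eqref{eq:refined}. By the claim, $\Supp P$ is
a curve; let $f \colon C \to A$ be its normalization. There is at least one point
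$y \notin \Ah^\circ$, and $H^{-1}(A,P \otimes \CC_y) \neq 0$ by the hard Lefschetz
theorem. Since $P$ is simple, this gives $P \otimes \CC_y \simeq f_* \CC_C[1]$.

For such a $P$, the set $\Ah \setminus \Ah^\circ$ is a translate of the finite kernel $K$
of $f^* \colon \Ah \to \Pic^0(C)$. If $T$ is the image of $f^*$ and $\theta$ is the theta
class, then
\[
 \lambda_P^g / g! = |K| \cdot \chi(T,\theta).
\]
So equality holds exactly when $\theta$ restricts to a principal polarization on $T$. A
Jacobian is indecomposable as a principally polarized abelian variety, so this happens
exactly when $T = \Pic^0(C)$, that is, when $f$ induces an isogeny. Conversely, a
morphism $f \colon C \to A$ that induces an isogeny is birational onto its image by the
Hurwitz formula, and the same computation gives equality.
\end{proof}

\begin{note}
The first inequality in Theorem~\ref{thm:main} is attained for every $n$.
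Example~\ref{ex:curve} shows that the second is attained when $n$ is a power of $2$. We
have not determined the largest order that a nondegenerate $M$ can have for each given
value of $h^0(\Ah,\lambda_M)$.
\end{note}

\end{document}
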